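# Counting Complex Orbits: the Dominant Line of the Standard Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations indicate that the standard map has two ordered periodic orbits for each rational rotation number, and that the one with positive residue has a point on the line $x=0$. We prove this for every $k>0$ and every Farey neighbor of an integer or half-integer, by counting complex periodic orbits. For each $k>0$ we then extend it to all rationals in an open set of rotation numbers. The irrationals in that set carry hyperbolic cantori with a single orbit of gaps. The statement for arbitrary rotation numbers remains open.

## 1. Introduction

Much of what is understood about an area-preserving map comes from its periodic orbits. The basic example is Chirikov's standard map [1],

$$
y'=y-\frac{k}{2\pi}\sin(2\pi x),\qquad x'=x+y',\qquad k>0. \tag{1}
$$

Greene [2] located the breakup of its invariant circles by following the residues $R=\frac14(2-\operatorname{tr}M)$ of periodic orbits, where $M$ is the linearized return map. Such computations show that the ordered orbits of positive residue all meet the symmetry line $x=0$, which is therefore called *dominant* [3].

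Meiss's tutorial [4] states this property for $k>0$ without proof. It also reports that all gaps of a cantorus seem to be images of a single gap. Petrisor [5] records dominance as an unproved conjecture, and its analogue for the Hénon map is discussed in [6]. For large $k$ these properties follow from the anti-integrable limit [7]. For small $k$ the residue of a given orbit of period $q$ can be expanded, but it is of order $k^q$, and the expansion says nothing about intermediate $k$. We know of no earlier proof that covers infinitely many rotation numbers modulo one for every $k>0$.

We say that **dominance holds** for $p/q$ if there are exactly two ordered orbits of type $(p,q)$, and they have the following properties.

1. One minimizes the action. Its Hessian is positive definite, $R<0$, and it has no point on $x=0$.
2. The other has a nonsingular Hessian with exactly one negative eigenvalue. It has $R>0$ and a point on $x=0$.

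**Theorem 1.** *For every $k>0$, dominance holds for each element of $\frac12\mathbb Z$ and for all of its Farey neighbors. In $[0,\frac12]$ these are the rotation numbers*
$$
0,\qquad \frac1q\quad(q\ge2),\qquad \frac{p}{2p+1}\quad(p\ge1).
$$

**Theorem 2.** *For every $k_0>0$ there is a $\delta>0$ such that the following hold whenever $k\ge k_0$ and $\operatorname{dist}(\omega,\frac12\mathbb Z)<\delta$.*

*(a) If $\omega$ is rational, dominance holds for $\omega$.*

*(b) If $\omega$ is irrational, its Aubry–Mather set is a uniformly hyperbolic Cantor set. Its gaps form a single orbit, and one of them is centered on $x=0$. Their lengths decay exponentially along this orbit and sum to one.*

The proofs never estimate a residue. Instead we find a region of complex configurations that periodic orbits can neither enter nor leave as $k$ varies (§4). In the cases of Theorem 1 the two known real orbits use up all the solutions in this region, so neither can become degenerate (§5). For every other rotation number, the same count bounds the number of ordered orbits independently of $k$. Theorem 2 is deduced in §§6–7.

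## 2. Ordered Orbits

Lift (1) to the plane and put $u_t=2\pi x_t$. Orbits correspond to solutions of

$$
G_k(u)_t\equiv\Delta u_t+k\sin u_t=0,\qquad \Delta u_t=u_{t+1}-2u_t+u_{t-1}. \tag{2}
$$

The *translates* of $u$ are the sequences $(T_{j,m}u)_t=u_{t+j}-2\pi m$. They all represent the same orbit on the cylinder. A sequence has *type* $(p,q)$ if $T_{q,p}u=u$, where $p$ and $q\ge1$ are always coprime. It is *ordered* if each translate is equal to $u$, everywhere larger, or everywhere smaller. We write $\|\cdot\|$ for the supremum norm.

Solutions of type $(p,q)$ are the critical points of the action
$$
W=\sum_{t=0}^{q-1}\Big[\tfrac12(u_{t+1}-u_t)^2+k\cos u_t\Big].
$$
The Hessian is the operator $H_u=-\Delta-k\cos u_t$ on $q$-periodic sequences, and its *index* is the number of its negative eigenvalues. MacKay and Meiss [8] showed that

$$
R=-\tfrac14\det H_u. \tag{3}
$$

We use the following facts from Aubry–Mather theory [9, 10, 11].

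- An ordered sequence has a rotation number $\omega$, with $|u_{t+j}-u_t-2\pi j\omega|\le2\pi$. Moreover $T_{j,m}u>u$ if $j\omega>m$, and $T_{j,m}u<u$ if $j\omega<m$.
- There are at least two ordered orbits of each type $(p,q)$, and every minimizer of $W$ is ordered.

A sequence of type $(p,q)$ is described by its hull $U:\mathbb Z\to\mathbb R$, defined by
$$
U(tp-mq)=u_t-2\pi m .
$$
The hull satisfies $U(n+q)=U(n)+2\pi$, and translating $u$ shifts $n$. The sequence is ordered exactly when $U$ is strictly increasing.

The difference $w=v-u$ of two real solutions satisfies

$$
w_{t+1}+w_{t-1}=(2-k\cos\eta_t)\,w_t, \tag{4}
$$

with $\eta_t$ between $u_t$ and $v_t$. Thus $w\ge0$ implies that $w\equiv0$ or $w>0$, and that $w_{t\pm1}\le(2+k)w_t$. In particular, pointwise limits of ordered solutions are ordered.

Equation (2) is invariant under the reflection $(Su)_t=-u_{-t}$. If $u_0=0$, then (2) gives $u_1=-u_{-1}$, so

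$$
u_0=0\iff Su=u. \tag{5}
$$

The equation is also invariant under $u_t\mapsto u_t+2\pi t$ and under $u\mapsto-u$. These two symmetries preserve all our assertions, so it suffices to consider $0\le\omega\le\frac12$.

## 3. Large Kicks

We begin with the standard anti-integrable picture [7], in the form we need. Fix $K=100$.

**Lemma 1.** *Let $k\ge K$, and let $z$ be a complex solution of (2) with $\|\Delta z\|\le4\pi$. Then $|z_t-\pi\ell_t|\le\frac14$ for some integers $\ell_t$. The solution is real and is determined by $\ell$. If it has type $(p,q)$, then $\|H_z^{-1}\|\le1$, and the index is the number of even $\ell_t$ in a period.*

*Proof.* Write $z=a+ib$. The first claim follows from $\sin^2a_t+\sinh^2b_t=|\sin z_t|^2\le(4\pi/K)^2$.

On the disk of radius $\frac14$ about $\pi\ell_t$, the cosine is within $0.04$ of $(-1)^{\ell_t}$. Hence the difference $w$ of two solutions with the same $\ell$ satisfies $\frac k2\|w\|\le\|\Delta w\|\le4\|w\|$, so it vanishes. Comparing $z$ with $\bar z$ shows that $z$ is real.

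Finally, $|k\cos z_t|>90$. So $-\theta\Delta-k\cos z_t$ has an inverse of norm at most one for all $\theta\in[0,1]$. The index can then be read off at $\theta=0$. ∎

This reduces dominance to a question of nondegeneracy.

**Lemma 2.** *Let $0<p/q\le\frac12$ and $0<k_0\le K$. Suppose that $\det H_u\ne0$ for every ordered solution of type $(p,q)$ and every $k\in[k_0,K]$. Then dominance holds for $p/q$ for all $k\ge k_0$.*

*Proof.* First let $k\ge K$. The increments of an ordered solution lie in $(0,2\pi)$, so Lemma 1 applies. Let $\pi\Lambda(n)$ be the multiple of $\pi$ nearest to $U(n)$. Then $\Lambda$ is nondecreasing and $\Lambda(n+q)=\Lambda(n)+2$.

The function $\Lambda$ cannot take an even value twice. If it did, the positive difference of two translates would violate (4) at a time where $2-k\cos\eta_t<0$. Up to a shift of $n$, only two possibilities remain:

$$
\Lambda(1)=\dots=\Lambda(q)=1,\qquad\text{or}\qquad \Lambda(0)=0,\quad\Lambda(1)=\dots=\Lambda(q-1)=1. \tag{6}
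$$

Each determines at most one orbit, and at least two orbits exist, so both occur. The first has index zero and avoids $2\pi\mathbb Z$. The second has index one. Its $\Lambda$ is an odd function, so uniqueness gives $Su=u$, and hence $u_0=0$.

Now let $k$ vary. Modulo $2\pi$, the ordered solutions form a compact set when $k$ ranges over a compact interval. Being ordered is an open condition on sequences of type $(p,q)$. By the implicit function theorem, the ordered solutions therefore form a covering of $[k_0,\infty)$. So there are always exactly two orbits, of indices zero and one. The first must be the minimizer, and (3) gives the signs of the residues.

The reflection $S$ permutes the sheets of this covering. Hence, on each sheet, $Su=u$ holds either for all $k$ or for none. By (5), the statements about $x=0$ carry over from $k=K$. ∎

## 4. Counting Complex Orbits

Throughout this section $0<p/q<\frac12$. Consider the complex sequences of type $(p,q)$, modulo the addition of $2\pi$. The coordinates $(e^{iz_0},z_1-z_0,\dots,z_{q-1}-z_0)$ identify this space with $\mathbb C^*\times\mathbb C^{q-1}$. On it, $G_k$ is a holomorphic map to $\mathbb C^q$ with derivative $-H_z$.

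For $z=a+ib$, the real part of (2) is

$$
\Delta a_t=-c_t\sin a_t,\qquad c_t=k\cosh b_t>0. \tag{7}
$$

So the sign of $\Delta a_t$ depends only on $a_t$, whatever the imaginary part may be. This is the observation on which the count rests.

Call the open intervals $(j\pi,(j+1)\pi)$ *cells*, and define the open set

$$
\mathcal U=\{z:\ a\text{ is strictly increasing, and every cell contains some }a_t\}.
$$

Regions defined by conditions of this kind are used for real sequences by Angenent [12] and by Ghrist, van den Berg and Vandervorst [13]. Counting complex periodic points is familiar for polynomial maps [14]. We combine these two ideas.

**Lemma 3.** *Suppose a real solution is unbounded in both directions and satisfies $u_t<u_{t+1}$ and $u_{t+2}<u_t+2\pi$ for all $t$. Then it meets every cell. In particular, every ordered solution of type $(p,q)$ lies in $\mathcal U$.*

*Proof.* Using $S$ and translations, it suffices to consider the cell $(0,\pi)$. If this cell is empty, then $u_t\le0$ and $u_{t+1}\ge\pi$ for some $t$. We also have $u_{t+1}<u_{t+2}<2\pi$, so $\Delta u_{t+1}=-k\sin u_{t+1}\ge0$. Thus two consecutive increments are at least $\pi$, contrary to $u_{t+2}<u_t+2\pi$. ∎

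**Lemma 4.** *For $k>0$, the map $G_k$ has no zero on the boundary of $\mathcal U$.*

*Proof.* Let $z$ be a solution in the closure of $\mathcal U$, so that $a$ is nondecreasing.

Suppose that $a_t=a_{t+1}=\alpha$. Then $\Delta a_t\le0\le\Delta a_{t+1}$. By (7), $\sin\alpha\ge0$ and $\sin\alpha\le0$. Both second differences therefore vanish, and $a_{t-1}=a_{t+2}=\alpha$. By induction $a$ is constant, which is impossible since $p>0$. Hence $a$ is strictly increasing.

Next suppose that some cell is empty. Since $z$ is a limit of points of $\mathcal U$, an endpoint of this cell is occupied, say $a_t=j\pi$. By (7), $a_{t\pm1}=j\pi\pm d$ for some $d$. The empty cell forces $d\ge\pi$.

If $d>\pi$, then every nearby sequence has only one point in $[(j-1)\pi,(j+1)\pi]$. Such a sequence cannot meet both cells of this interval, so it is not in $\mathcal U$. Thus $d=\pi$. Applying (7) repeatedly now gives $a_{t+n}=(j+n)\pi$ for all $n$. This contradicts $p/q<\frac12$. ∎

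**Theorem 3.** *For every $k>0$, the map $G_k$ has at most $qB(p,q)$ zeros in $\mathcal U$, counted with multiplicity, where*
$$
B(p,q)=\frac1p\sum_{j=0}^{\min(p,\,q-2p)}\binom pj\binom{q-p-j-1}{p-1}.
$$
*In particular, there are at most $B(p,q)$ ordered orbits of type $(p,q)$.*

*Proof.* We first show that the number of zeros does not depend on $k$.

On the closure of $\mathcal U$ the increments of $a$ lie in $[0,2\pi]$. Let $\beta=\|b\|$. Since $|\sin z_t|\ge\sinh|b_t|$, every zero satisfies

$$
k\sinh\beta\le\|\Delta z\|\le2\pi+4\beta. \tag{8}
$$

So $\beta$ is bounded when $k$ is bounded away from zero. By Lemma 4, the zeros in $\mathcal U$ stay in a compact subset of $\mathcal U$ as $k$ ranges over any compact interval in $(0,\infty)$. The topological degree of $G_k$ on $\mathcal U$ is therefore independent of $k$.

A compact analytic subset of $\mathbb C^q$ is finite, so the zeros are isolated. At an isolated zero of a holomorphic map, the local degree is the multiplicity. It is at least one, and it equals one exactly when the derivative is invertible [15, Ch. 5]. It thus suffices to count the zeros at $k=K$.

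At $k=K$, (8) gives $\beta\le2\pi/96$, so Lemma 1 applies. Each zero $u$ is real and simple, and it is determined by a nondecreasing sequence $\ell$. If $|u_t|\le\frac14$, then

$$
u_{t+1}+u_{t-1}=2u_t-k\sin u_t\quad\text{has the sign opposite to that of }u_t. \tag{9}
$$

This gives two restrictions on $\ell$.

*Each even value occurs at most once.* Suppose that the points near $0$ are $u_r<\dots<u_{r'}$, with $r<r'$. Then $u_{r-1}+u_{r+1}<0$ and $u_{r'-1}+u_{r'+1}>0$. By (9), $u_r>0>u_{r'}$, a contradiction.

*Each odd value occurs at least twice.* Let $u_t$ be the last point in $(0,\pi)$. If it were near $0$, then (9) would give $u_{t-1}<-u_{t+1}\le-\pi$, leaving the cell $(-\pi,0)$ empty. So $u_t$ is near $\pi$. By reflection, the first point in $(\pi,2\pi)$ is near $\pi$ as well.

One period of $\ell$ distributes $q$ points among $p$ even values and $p$ odd values. If $j$ even values are used, they can be chosen in $\binom pj$ ways. The remaining $q-j$ points can be placed, at least two at each odd value, in $\binom{q-p-j-1}{p-1}$ ways. Hence there are at most $pB$ distributions.

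Each distribution gives $q$ sequences $\ell$ modulo the addition of $2p$. Passing to sequences modulo the addition of $2$ divides the total by $p$. So there are at most $qB$ zeros.

Finally, by Lemma 3 each ordered orbit supplies the $q$ zeros $T_{j,0}u$, $0\le j<q$. They are distinct modulo $2\pi$ because $p$ and $q$ are coprime. ∎

## 5. The Dominant Line

We can now prove Theorem 1. The formula for $B$ gives
$$
B(1,q)=1+1=2\quad(q\ge3),\qquad B(p,2p+1)=\frac{p+p}{p}=2 .
$$
In these cases $G_k$ has at most $2q$ zeros in $\mathcal U$, counted with multiplicity. The two ordered orbits of Aubry–Mather theory already supply $2q$ distinct zeros. Therefore:

$$
\begin{gathered}
\text{for types }(1,q),\ q\ge3,\text{ and }(p,2p+1),\text{ and every }k>0,\\
\text{each zero of }G_k\text{ in }\mathcal U\text{ is real, ordered and simple.}
\end{gathered}\tag{10}
$$

Lemma 2 then gives dominance for all $k>0$.

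The two remaining cases are explicit. For type $(0,1)$ the orbits are $u\equiv0$, with $H=-k$, and $u\equiv\pi$, with $H=k$.

For type $(1,2)$, adding the two equations (2) gives $\sin u_0+\sin u_1=0$. Since $0<u_1-u_0<2\pi$, either $u_1-u_0=\pi$ or $u_0+u_1\in2\pi\mathbb Z$.

- The first alternative gives the orbit $u_t=\pi t$, for which $\det H=-k^2$.
- In the second we may translate so that $u_0=-s$ and $u_1=s$, with $0<s<\pi$. Then $4s-2\pi=k\sin s$. This equation has exactly one root, and the root lies in $(\pi/2,\pi)$. Hence $\cos u_t=\cos s<0$, and $H$ is positive definite.

This completes the proof of Theorem 1. ∎

## 6. Transverse Separatrices

To reach nearby rotation numbers, we need to control the limits of these orbits as $q\to\infty$.

Let $\omega_*\in\{0,\frac12\}$, and let $g$ be the minimizing solution with this rotation number found in §5. In both cases $H_g=-\Delta+\gamma$ for a constant $\gamma>0$, so $g$ is a saddle with positive multipliers. Call a solution *primary homoclinic* if it is ordered, nonperiodic, has rotation number $\omega_*$, and is asymptotic to translates of $g$ as $t\to\pm\infty$.

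For the fixed point and small $k$, Gelfreich [16] completed Lazutkin's proof that the separatrices cross transversally; see [17] for generalizations. Oliveira [18] obtained topological crossings for all $k\ne4$. We need transversality for all $k$, and for period two as well.

**Theorem 4.** *For every $k>0$ and $\omega_*\in\{0,\frac12\}$, every primary homoclinic solution $u$ is transverse. That is, $H_u\xi=0$ has no nonzero bounded solution on $\mathbb Z$.*

The proof uses Ushiki's theorem [19]. It states that a real-analytic diffeomorphism of the plane that extends to a biholomorphic map of $\mathbb C^2$ has no saddle connection: no unstable branch of a hyperbolic fixed point coincides with a stable branch of a hyperbolic fixed point.

It follows that two such branches cannot even share an arc. Indeed, suppose a maximal common arc ended at a finite nonzero parameter value of one branch. That endpoint is not a fixed point, so the parameter on the other branch also has a finite nonzero limit. Analyticity would then prolong the arc.

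*Proof of Theorem 4.* Put
$$
T=T_{1,0}\quad\text{if }\omega_*=0,\qquad T=T_{-2,-1}\quad\text{if }\omega_*=\tfrac12 .
$$
By the symmetries of §2 we may assume $Tu>u$. We approximate $u$ by sequences of type $(1,q)$ in the first case, and of type $(p,2p+1)$ in the second. For these types $T$ shifts the hull by one step. So it maps an ordered solution to its next larger translate.

*Step 1: closing up the orbit.* If $\omega_*=0$, then $u$ is increasing and $u_{t+j}<u_t+2\pi$ for all $j$. We may therefore assume that it runs from $-\pi$ to $\pi$.

If $\omega_*=\frac12$, then $u_t-g_{t+n_\pm}\to0$ as $t\to\pm\infty$, for integers $n_->n_+$. Letting $m\to\infty$ in $T_{2m+1,m}u>u$ gives $g_{t+1+n_+}\ge u_t$. Hence $n_-=n_++1$.

In both cases, let $v^q$ be the sequence of the chosen type that equals $u$ for $-q/2<t\le q/2$. The two ends match asymptotically, so $\|G_k(v^q)\|\to0$ as $q\to\infty$.

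*Step 2: for large $q$, every solution $z$ of that type that is sufficiently close to $v^q$ lies in $\mathcal U$.* Here the required closeness, in the supremum norm, does not depend on $q$.

Let $\omega_*=\frac12$. Then $u$ meets every cell by Lemma 3, and so does $g$. Since $u$ converges to translates of $g$, the sequences $v^q$ satisfy the conditions defining $\mathcal U$ with a uniform margin.

Let $\omega_*=0$, and fix $L$ with $u_{-L}<0<u_L$. By closeness, $a=\operatorname{Re}z$ increases on $[-L,L]$. On $[L,q-L]$ the sequence $e_t=a_t-\pi$ satisfies $|e_t|<\pi$ and $e_L<0<e_{q-L}$. By (7), $\Delta e_t$ has the sign of $e_t$ there.

Suppose that $e_{t+1}\le e_t$ somewhere on this interval. If $e_{t+1}\le0$, induction forward gives $e_{q-L}\le0$. If $e_{t+1}>0$, induction backward gives $e_L>0$. Both are false, so $a$ is strictly increasing. The two cells contain $a_L$ and $a_{q-L}$.

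*Step 3: reduction to one equation.* Suppose that $\xi\neq0$ is bounded and $H_u\xi=0$. Shift time so that $\xi_0\ne0$. By hyperbolicity of $g$, every solution of the linearized equation that is bounded on a half-line is a multiple of $\xi$ there.

Restrict $H_{v^q}$ to periodic sequences that vanish at $t=0$, and keep only the equations with $t\not\equiv0\pmod q$. We claim that this operator has an inverse bounded uniformly in large $q$. Otherwise, take approximate null vectors of norm one, and pass to a limit near a point where the norm is attained.

- If these points stay near $q\mathbb Z$, the limit is a nonzero bounded half-line solution that vanishes at $0$. This is impossible because $\xi_0\ne0$.
- If they move away from $q\mathbb Z$, the limit is a nonzero bounded solution of $(-\Delta+\gamma)w=0$ on $\mathbb Z$. This is also impossible.

The contraction mapping theorem now gives a fixed complex disk about $u_0$ with the following property. For large $q$ and $\sigma$ in the disk, there is a sequence $z^q(\sigma)$ of the chosen type that solves (2) at all $t\not\equiv0$ and satisfies
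$$
z^q_0(\sigma)=\sigma,\qquad \|z^q(\sigma)-v^q\|\le C|\sigma-u_0|+o(1).
$$
It is holomorphic in $\sigma$, and real for real $\sigma$. Put $\varphi_q(\sigma)=G_k(z^q(\sigma))_0$.

By Montel's theorem, along a subsequence each $z^q_t$ converges locally uniformly to a function $z_t$, and $\varphi_q\to\varphi$. We have $\|z(\sigma)-u\|\le C|\sigma-u_0|$. Thus $\partial_\sigma z(u_0)$ is bounded, equals one at $t=0$, and solves the linearized equation for $t\ne0$. It must equal $\xi/\xi_0$. Therefore
$$
\varphi(u_0)=\varphi'(u_0)=0 .
$$

*Step 4: the contradiction.* Suppose first that $\varphi\equiv0$. For real $\sigma$ near $u_0$, the sequence $z(\sigma)$ is then an orbit that stays close to the saddle for all large $|t|$. So the stable and unstable curves share an arc. This contradicts Ushiki's theorem, applied to the lift of (1), or to its square followed by $x\mapsto x-1$.

Hence $\varphi\not\equiv0$. By Hurwitz's theorem, $\varphi_q$ has at least two zeros tending to $u_0$, counted with multiplicity. By Step 2 and (10), they correspond to real, ordered, nondegenerate solutions. They are simple zeros of $\varphi_q$, since otherwise $\partial_\sigma z^q$ would be a periodic null vector of the Hessian. We obtain distinct ordered solutions $z$ and $z'$, both at distance $o(1)$ from $v^q$.

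If $z'$ is a translate of $z$, then $\|Tz-z\|\le\|z'-z\|$.

Otherwise, by Theorem 1, we may assume that $z$ is minimizing and that $z'_{t_0}=2\pi j$ for some $t_0$ and $j$. The reflection about $(t_0,2\pi j)$ fixes $z'$. It maps $z$ to an ordered solution $\tilde z$ of index zero, which must be a translate of $z$. Also $\tilde z\ne z$, because $z$ avoids $2\pi\mathbb Z$. Therefore
$$
\|Tz-z\|\le\|\tilde z-z\|\le2\|z'-z\| .
$$

In either case $\|Tz-z\|\to0$. In the limit $Tu=u$, a contradiction. ∎

## 7. Nearby Rotation Numbers and Cantori

We now prove Theorem 2. We may assume that $k_0\le K$.

**Lemma 5.** *There are $\delta>0$ and $C\ge1$ such that $\|H_u^{-1}\|\le C$ for all $k\ge k_0$ and all ordered solutions of type $(p,q)$ with $p/q\in(0,\delta)\cup(\frac12-\delta,\frac12)$.*

*Proof.* Lemma 1 covers $k\ge K$. If the claim fails, there are parameters $k_n\to k\in[k_0,K]$ and ordered periodic solutions $u^n$ whose rotation numbers tend to some $\omega_*\in\{0,\frac12\}$. There are also periodic vectors $\xi^n$ with $\|\xi^n\|=1$ and $\|H_{u^n}\xi^n\|\to0$.

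Translate so that $|\xi^n_0|=1$ and $u^n_0\in[0,2\pi]$, and pass to a pointwise limit. This gives an ordered solution $u$ with rotation number $\omega_*$, and a nonzero bounded $\xi$ with $H_u\xi=0$.

With $T$ as in §6, we have $Tu^n>u^n$, and so $Tu\ge u$. The sequences $T^ju$ are monotone in $j$ and stay within $2\pi$ of $u$. As $j\to\pm\infty$ they converge to ordered solutions fixed by $T$. Let $v$ be either limit. We claim that it is a translate of $g$.

By a diagonal argument, $v$ is a pointwise limit of translates $\tilde u^n$ of a subsequence of the $u^n$. The differences $w^n=T\tilde u^n-\tilde u^n$ are positive and tend to zero pointwise. By (4), a subsequence of $w^n/w^n_0$ converges to a positive solution $w$ of $H_vw=0$. For any finitely supported $\zeta$, summation by parts then gives
$$
\langle\zeta,H_v\zeta\rangle=\sum_t w_tw_{t+1}\Big(\frac{\zeta_{t+1}}{w_{t+1}}-\frac{\zeta_t}{w_t}\Big)^2\ge0 .
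$$
If $v$ had index one, its negative periodic eigenvector, cut off after many periods, would violate this inequality. By §5, $v$ is a translate of $g$.

Thus $u$ is either a translate of $g$ or a primary homoclinic solution. The existence of $\xi$ contradicts $H_g=-\Delta+\gamma$ in the first case, and Theorem 4 in the second. ∎

Part (a) of Theorem 2 follows from Lemmas 2 and 5, together with Theorem 1 for $\omega\in\frac12\mathbb Z$.

For part (b) we first estimate the gaps of the periodic minimizers. Let $p/q$ be as in Lemma 5. Let $u$ be the minimizing solution and $u^+$ its next larger translate, chosen so that $u_0<0<u_0^+$. By part (a), this choice is consistent as $k$ varies. Since $S$ preserves the minimizing orbit, $u_0^+=-u_0$.

Put $w=u^+-u$. The intervals $[u_t,u^+_t]$, for $t$ in one period, tile the circle. Hence $\sum w_t=2\pi$ over a period.

**Lemma 6.** *There are $c>0$ and $C'$, depending only on $k_0$, such that $w_t\le C'e^{-c\rho(t)}$ for all $k\ge k_0$, where $\rho(t)=\operatorname{dist}(t,q\mathbb Z)$.*

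*Proof.* Let $k\ge K$. By (6), if $t\not\equiv0\pmod q$, then $u_t$ and $u^+_t$ are near the same odd multiple of $\pi$. So (4) gives $w_t\le\frac12\max(w_{t-1},w_{t+1})$ at these times. Iterating, $w_t\le2\pi\,2^{-\rho(t)}$.

For $k\in[k_0,K]$ we use the weighted norm $\|w\|_c=\|e^{c\rho}w\|$, in the manner of Combes and Thomas [20]. Conjugating $H_u$ by $e^{c\rho}$ changes it by an operator of norm at most $2(e^c-1)$. Choose $c\le\log2$ so that $4C(e^c-1)\le1$. Then $\|H_u^{-1}\|_c\le2C$.

Differentiating (2) with respect to $k$ gives $H_u\dot u=\sin u$, and likewise for $u^+$. Thus $\|\dot u^+\|\le C$, and
$$
H_u\dot w=\sin u^+-\sin u+k(\cos u^+-\cos u)\,\dot u^+ .
$$
It follows that $\|\dot w\|_c\le2C(1+KC)\|w\|_c$. Gronwall's inequality, started at $k=K$, completes the proof. ∎

Now let $\omega$ be irrational and in the range of Lemma 5. We use the following description of its minimal configurations, that is, those that minimize the action of every finite segment [9, 10].

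- They are totally ordered, and they include all limits of periodic minimizers whose rotation numbers tend to $\omega$.
- Those that are limits of their own nontrivial translates are called recurrent, and they form the Aubry–Mather set.
- This set has no proper nonempty closed invariant subset. It projects onto the whole circle or onto a Cantor set whose gaps are permuted with no periodic gap.

Let $p/q\to\omega$ and pass to pointwise limits, still denoted $u$, $u^+$ and $w$. By Lemma 6 and dominated convergence,
$$
0\le w_t\le C'e^{-c|t|},\qquad \sum_{t\in\mathbb Z}w_t=2\pi .
$$
By (4), $w>0$. Let $I_t=(u_t,u_t^+)$. The intervals $I_t+2\pi m$ are pairwise disjoint, because they are limits of pairwise disjoint intervals.

We claim that no recurrent configuration $v$ has $v_0\in I_0$. If one did, then $u<v<u^+$. By recurrence we would also have $u<T_{j,m}v<u^+$ for some $(j,m)\ne(0,0)$. There are two cases:
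$$
u<T_{j,m}u<T_{j,m}v<u^+\quad(j\omega>m),\qquad u<T_{j,m}v<T_{j,m}u^+<u^+\quad(j\omega<m).
$$
In either case an endpoint of $I_j-2\pi m$ lies in $I_0$, contrary to disjointness.

Hence the Aubry–Mather set is a Cantor set, and each $I_t$ lies in a gap. By total ordering, the gap containing $I_t$ maps to the gap containing $I_{t+1}$. No gap is periodic, so distinct $I_t$ lie in distinct gaps. Since the $I_t$ have total length $2\pi$, they are precisely the gaps. The gap $I_0$ is centered on $0$.

It remains to prove hyperbolicity. The Hessians of the periodic minimizers are symmetric and positive definite, so Lemma 5 gives $H\ge1/C$ for them. On finitely supported sequences this inequality passes to $u$ and to all limits of its translates. It therefore holds on $\ell^2(\mathbb Z)$ throughout the Aubry–Mather set. Aubry, MacKay and Baesens [21] proved that such a uniform spectral gap is equivalent to uniform hyperbolicity. This completes the proof of Theorem 2. ∎

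## 8. Other Rotation Numbers

Theorem 3 holds for every $p/q\in(0,\frac12)$, but it forces nondegeneracy only when the known real orbits exhaust the count. For example, $B(2,7)=B(3,8)=6$, and the argument does not exclude a collision between an ordered orbit and a complex pair. Among the golden mean convergents tabulated in [4], Theorem 1 reaches only as far as $2/5$.

The constant $\delta$ in Theorem 2 comes from compactness and is not explicit. It must tend to zero with $k_0$, because every Diophantine circle survives for small $k$.

The full conjecture thus remains open. By Lemma 2, it would follow from the nondegeneracy of all ordered periodic orbits.
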